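\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Bot}{Bot}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The growth exponent of largest $r$-ary subtrees\\ of random $d$-ary recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}
\noindent{\bf Abstract.}
Take integers $2\le r<d$. Grow a tree from one vertex by repeatedly attaching $d$ offspring to a uniformly chosen leaf, and let $S_t$ be the largest size of an $r$-ary subtree after $t$ steps. Collevecchio, Mehrabian and Wormald proved that almost surely $S_t<t^\delta$ for all large $t$, with an explicit $\delta$ satisfying $0<1-\delta<d^{1-2d}$. We show that $S_t/t^\alpha$ converges almost surely to a positive finite limit for some $\alpha=\alpha(d,r)$, and that
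\[
1-\alpha>e^{-\gamma}\prod_{j=1}^r\frac{d-j}{2d-j},
\]
where $\gamma$ is Euler's constant. The ratio of the two sides is always less than $9$, and it tends to $1$ exponentially fast in $r$, uniformly in $d$.

We also allow $r$ and $d$ to vary with $t$. One consequence is that, in the uniform random recursive tree, the threshold for an $r$-ary subtree of linear size is $r=\log_2\log t+O(1)$.

\section{Introduction}

The subject of this paper is the \emph{random $d$-ary recursive tree}. The tree $\T_0$ is a single root, and $\T_{t+1}$ arises from $\T_t$ when a uniformly random leaf receives $d$ offspring. A subtree is \emph{$r$-ary} if none of its vertices has more than $r$ offspring in it. We write $S_t$ for the maximum number of vertices in an $r$-ary subtree of $\T_t$. For $r=1$ this is the height plus one, which has order $\log t$ (see Broutin and Devroye~\cite{BD}), so we assume $2\le r<d$ throughout.

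\emph{Eventually} means almost surely (a.s.) for all sufficiently large $t$. The letters $K$ and $c$ stand for positive absolute constants, independent of $d$ and $r$, whose values may change between occurrences.

Collevecchio, Mehrabian and Wormald~\cite[Theorem~1.1 and Section~5.1]{CMW} proved that $S_t<t^\delta$ eventually, with
\begin{equation}\label{old}
\delta=1-\frac{d-r}{e\,d^{2d}\log(11d\log d)}.
\end{equation}
Our first result gives the exact order of growth.

\begin{theorem}\label{thm:limit}
There is a number $\alpha=\alpha(d,r)\in(0,1)$ such that $S_t/t^\alpha$ converges a.s.\ to a non-constant random variable with values in $(0,\infty)$.
\end{theorem}

The exponent is the unique number for which the distributional equation \eqref{rde} below has a non-zero solution with finite variance. We do not have a closed formula for it, but our second result determines its dependence on $d$ and $r$. Set
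\[
\varphi=\varphi(d,r)=\prod_{j=1}^r\frac{d-j}{2d-j},
\qquad
\kappa_d=\Gamma\Big(\frac d{d-1}\Big)^{d-1}.
\]

\begin{theorem}\label{thm:exponent}
For all $2\le r<d$,
\[
\kappa_d\,\varphi\ \le\ 1-\alpha(d,r)\ \le\ \min\big\{5,\ \kappa_d+K(2/3)^r\big\}\,\varphi .
\]
\end{theorem}

Since $\log\Gamma$ is strictly convex with derivative $-\gamma$ at $1$, the numbers $\kappa_d$ decrease strictly to $e^{-\gamma}=0.561\ldots$. Hence \eqref{old} may always be replaced by
\[
\delta=1-e^{-\gamma}\varphi(d,r),
\]
and no larger constant can replace $e^{-\gamma}$. For $r=2$ this $\delta$ is below $0.95$ for every $d$, whereas \eqref{old} tends to $1$ faster than exponentially. At the other end of the range, $1-\alpha(d,d-1)\sim2e^{-\gamma}\sqrt{\pi d}\,4^{-d}$. In the smallest case we obtain $0.88<\alpha(3,2)<0.904$, while \eqref{old} exceeds $0.9998$.

The third result removes the assumption that $d$ and $r$ are fixed.

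\begin{theorem}\label{thm:uniform}
For all $2\le r<d$ and $t\ge1$ we have $c\,r\,t^{\alpha(d,r)}\le\E S_t\le K\,r\,t^{\alpha(d,r)}$. Moreover,
\[
\lim_{r\to\infty}\ \sup_{d>r,\ t\ge1}\E\left|\frac{S_t}{r\,t^{\alpha(d,r)}}-1\right|=0 .
\]
\end{theorem}

We can therefore pass to the \emph{uniform random recursive tree}, in which each new vertex is joined to a uniformly chosen earlier one.

\begin{corollary}\label{cor:rrt}
Let $R_t^\infty$ be the largest size of an $r$-ary subtree of the uniform random recursive tree with $t$ vertices. The limit $\alpha(\infty,r)=\lim_{d\to\infty}\alpha(d,r)$ exists, and
\[
\E R_t^\infty=\Theta\big(t^{\alpha(\infty,r)}\big),\qquad
1-\alpha(\infty,r)=\big(e^{-\gamma}+O((2/3)^r)\big)2^{-r}.
\]
Along any sequence with $t\to\infty$ and $r-\log_2\log t\to x\in\mathbb R$, we have $R_t^\infty/t\to\exp(-e^{-\gamma}2^{-x})$ in probability.
\end{corollary}

The problem arose from the study of paths in random Apollonian networks, whose triangles form a random ternary recursive tree. Ebrahimzadeh, Farczadi, Gao, Mehrabian, Sato, Wormald and Zung~\cite{EFG} found paths of expected length $\Omega(t^{0.88})$ by keeping the two largest branches at each vertex. Our inequality \eqref{heavy} and the lower bound $0.88$ come from the same strategy. Cooper and Frieze~\cite{CF} conjectured an upper bound $t^\delta$ with $\delta<1$ for these paths, and this was proved in~\cite{CMW}; we do not treat paths here. Conditioned Galton--Watson trees behave differently from $\T_t$: Devroye, Holmgren and Sulzbach~\cite{DHS} showed that, under a moment assumption, they contain binary subtrees of linear size. A scaling limit in the spirit of Theorem~\ref{thm:limit} was obtained by Adhikari, Borga, Budzinski, Da Silva and S\'enizergues~\cite{ABB} for increasing subsequences of Brownian separable permutons.

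As in~\cite{CMW}, we work with an infinite weighted tree. Our weights form a recursive tree process in the sense of Aldous and Bandyopadhyay~\cite{AB}. Such processes, with an unknown scale factor, have also been used for distances in hierarchical graphs~\cite{KKT,Ner}. We construct the weights in Section~\ref{sec:weights}. Theorems~\ref{thm:limit}, \ref{thm:exponent} and~\ref{thm:uniform} are proved in Sections~\ref{sec:limit}, \ref{sec:exponent} and~\ref{sec:uniform}, and Section~\ref{sec:app} contains the numerical bounds on $\alpha(3,2)$.

\section{Subtrees of a weighted infinite tree}\label{sec:weights}

Put $a=1/(d-1)$, so that $a\le1/2$ and $da=1+a$. For numbers $x_1,\dots,x_d$, let $\Top(x_i)$ be the sum of the $r$ largest and $\Bot(x_i)$ the sum of the others.

Call an $r$-ary subtree of $\T_t$ \emph{full} if it contains the root and exactly $r$ offspring of each of its vertices that is internal in $\T_t$. Every $r$-ary subtree extends to a full one. A full subtree with $k$ internal vertices has $rk+1$ vertices and $(r-1)k+1$ leaves. Thus $S_t=rR_t+1$, where $R_t$ is the largest possible $k$.

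Give the vertices $\nu$ of the infinite $d$-ary tree independent exponential lifetimes $\tau_\nu$ of rate $a$. The root is born at time $0$ and has lifetime $\tau$. The offspring $\nu1,\dots,\nu d$ are born when $\nu$ dies. Let $\T(s)$ be the tree of vertices born by time $s$, with leaf set $\partial(s)$ and $N(s)$ internal vertices. Let $\F_s=\sigma(\T(v):v\le s)$, and set
\[
R(s)=R_{N(s)},\qquad L(s)=(r-1)R(s)+1 .
\]
We use some standard facts about Yule processes~\cite[Chapter~III]{AN}. The successive states of $\T(\cdot)$ form the chain $(\T_t)$, which is independent of the process $N(\cdot)$. The latter jumps at rate $N+a$, so $\E|\partial(s)|=e^s$ and
\begin{equation}\label{negbin}
\PP(N(s)=n)=\frac{\Gamma(n+a)}{\Gamma(a)\,n!}\,e^{-as}(1-e^{-s})^n .
\end{equation}
The limit $G=\lim e^{-s}N(s)$ exists a.s.\ and has the Gamma$(a)$ distribution, and
\begin{equation}\label{yule}
\E[G\mid\F_s]=e^{-s}(N(s)+a)=ae^{-s}|\partial(s)| .
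\end{equation}
Also $G=e^{-\tau}\widehat G$, where $\widehat G=G_1+\dots+G_d$ and the $G_i$ are the independent copies of $G$ belonging to the branches at the root. The sum $\widehat G$ is Gamma$(1+a)$. It is independent of the Dirichlet$(a,\dots,a)$ vector with coordinates $B_i=G_i/\widehat G$.

\begin{lemma}\label{lem:fixed}
There exist $\alpha>0$ and a random variable $W\ge0$ with $0<\E W^2<\infty$ such that
\begin{equation}\label{rde}
W\overset{\rm law}{=}e^{-\alpha\tau}\Top(W_i),
\end{equation}
where $W_1,\dots,W_d$ are copies of $W$, independent of each other and of $\tau$. If any such solution is scaled so that $Y=\Top(W_i)$ has mean $1$, then
\[
3/5<\alpha\le1,\qquad \E W=\frac a{a+\alpha}\in\Big[\frac1d,\frac2d\Big],\qquad d\,\E W^2\le\E Y^2\le9 .
\]
\end{lemma}

\begin{proof}
Let $A=d^{d(d-1)}$. The laws of variables $X\ge0$ with $\E X=1$ and $\E X^d\le A$ form a convex, weakly compact set. For such a law let $m=\E\Top(X_i)\ge2$ and $X'=e^{-a(m-1)\tau}\Top(X_i)$. Then $\E X'=1$. H\"older's inequality gives $\E X^k\le A^{(k-1)/(d-1)}$ for $1\le k\le d$, so
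\[
\E (X')^d\le\frac{\E(X_1+\dots+X_d)^d}{1+d(m-1)}
\le\frac{dA+d^dA^{(d-2)/(d-1)}}{d+1}=A .
\]
The map from the law of $X$ to that of $X'$ is continuous by uniform integrability. By the Schauder--Tychonoff theorem it has a fixed point, which solves \eqref{rde}.

Now take any solution with $\E Y=1$. Then $\E W=a/(a+\alpha)$, and $1\le d\,\E W$ gives $\alpha\le1$. Write $W_i=e^{-\alpha\tau_i}Y_i$ and keep the $r$ indices with the smallest $\tau_i$. This gives
\begin{equation}\label{first}
p_1+\dots+p_r\le1,\qquad\text{where }p_j=\prod_{i=0}^{j-1}\frac{d-i}{d-i+\alpha(d-1)}
\end{equation}
is the mean of the $j$th largest of the $e^{-\alpha\tau_i}$. In particular $(1+\alpha)^{-1}+(1+\alpha)^{-2}\le1$, so $\alpha>3/5$ and $d\,\E W\le2$. Finally,
\[
d\,\E W^2=\frac{1+a}{a+2\alpha}\,\E Y^2\le\frac{15}{17}\,\E Y^2,
\]
while $\E Y^2\le1+d\Var W$ by the Efron--Stein inequality~\cite{St}. Hence $\E Y^2\le17/2$.
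\end{proof}

Fix a solution with $\E Y=1$. By \eqref{rde} and Kolmogorov's extension theorem, we may attach variables $Y_\nu,W_\nu$ to all vertices so that
\[
W_\nu=e^{-\alpha\tau_\nu}Y_\nu,\qquad Y_\nu=\Top(W_{\nu i}),
\]
each $W_\nu$ has the law of $W$, and the marked branches at the root are independent copies of the whole marked tree, independent also of $\tau$. From now on $W$ and $Y$ are the values at the root.

A \emph{functional} is a measurable real function $f$ of the marked tree $(\tau_\nu,Y_\nu)_\nu$. For $\nu\in\partial(s)$, let $f^\nu$ be its value on the branch rooted at $\nu$, with $\tau_\nu$ replaced by the lifetime remaining at time $s$. By lack of memory, given $\F_s$ these branches are independent copies of the marked tree. Define the functional
\[
\Lambda_sf=e^{-\alpha s}\max_C\sum_{\nu\in C}f^\nu ,
\]
where $C$ runs over the leaf sets of the full $r$-ary subtrees of $\T(s)$. The operator $\Lambda_s$ is monotone, subadditive and positively homogeneous. Computing the maximum from the leaves towards the root shows that
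\[
\Lambda_{s+u}=\Lambda_s\Lambda_u,\qquad\Lambda_sW=W,\qquad\Lambda_s1=e^{-\alpha s}L(s).
\]

We measure the size of a functional by
\[
I(f)=\int_0^\infty\psi\big(d\,\PP(|f|>x)\big)\dd x,\qquad\text{where }\psi(q)=\max\{q,q^{3/5}\}.
\]
Put $\sigma^2=d\,\E f^2$. Since $\psi(q)\le q+\min\{1,q\}^{3/5}$, Markov's inequality gives
\begin{equation}\label{Ibound}
I(f)\le d\,\E|f|+\int_0^\infty\min\Big\{1,\frac{d\,\E|f|}x,\frac{\sigma^2}{x^2}\Big\}^{3/5}\dd x\le d\,\E|f|+6\sigma .
\end{equation}
By dominated convergence, $I(f)\to0$ whenever $d\,\E|f|\to0$ with $\sigma$ bounded, even if $d$ varies.

The purpose of this section is to show that small weights remain small under $\Lambda_s$, however large $s$ is.

\begin{lemma}\label{lem:stable}
Let $f\ge0$ be a square-integrable functional.
\begin{itemize}
\item[(a)] For all $s\ge0$ we have $d\,\E\Lambda_sf\le KI(f)$.
\item[(b)] For each $\eps>0$ we have $\limsup_{n\to\infty}\Lambda_{n\eps}f\le KI(f)\,W$ a.s.
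\end{itemize}
\end{lemma}

The proof uses the increasing convex order~\cite[Chapter~4]{SS}. For non-negative integrable variables, write $\xi\preceq\xi'$ if $\E\phi(\xi)\le\E\phi(\xi')$ for every non-decreasing convex $\phi$. It suffices to test $\phi(y)=(y-x)_+$ for $x\ge0$. Replacing one argument at a time shows that the order is preserved by non-decreasing convex functions of independent arguments.

\begin{lemma}\label{lem:tail}
If $\xi\ge0$ and $d\,\E(e^\xi-1)\le1$, then $\xi\preceq KW$. Also, $W$ has a density, which is bounded away from $0$ and $\infty$ on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $p(x)=\PP(Y>x)$. The Paley--Zygmund inequality gives $p(1/2)\ge1/36$. For $0<\eps\le1$,
\begin{equation}\label{WY}
\PP(W>e^{-\eps}x)\ge(1-e^{-a\eps})p(x)\ge\eps p(x)/d .
\end{equation}
For $0\le y\le1$, a Binomial$(d,y/d)$ variable equals $2$ with probability at least $y^2/6$. Since $r\ge2$, it follows that
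\[
p(2e^{-\eps}x)\ge\eps^2p(x)^2/6 .
\]
Set $x_0=1/2$ and $x_{k+1}=2\exp(-2^{-k-1})x_k$. Then $x_k\ge2^{k-1}/e$, and iterating the last display gives $p(x_k)\ge\exp(-K2^k)$. With \eqref{WY} this yields $d\,\PP(W>x)\ge ce^{-Kx}$ for all $x\ge0$. After integrating and enlarging $K$, we get
\[
\E(KW-x)_+\ge e^{-x}/d\ge e^{-x}\,\E(e^\xi-1)\ge\E(\xi-x)_+\qquad(x\ge0).
\]

Next, $\PP(W=0)=\PP(W=0)^d$, so $W$ and $Y$ are a.s.\ positive. With $b=a/\alpha$, the density of $W$ at $w$ is $bw^{b-1}\E[Y^{-b};Y>w]$. The last factor is monotone, finite and positive, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
We start with an indicator $\one_A$. Let $q=d\,\PP(A)>0$ and $u=\max\{0,\log(1/q)\}$. We claim that
\begin{equation}\label{thin}
\Lambda_u\one_A\preceq K\psi(q)W .
\end{equation}
If $q\ge1$, apply Lemma~\ref{lem:tail} to $\xi=\one_A/(2q)$. If $q<1$, take $\xi=\frac14\sum_{\nu\in\partial(u)}\one_A^\nu$. By \eqref{yule} and Jensen's inequality,
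\[
\E e^\xi\le\E\exp\Big(\frac{q|\partial(u)|}{3d}\Big)\le\E e^{G/3}=(3/2)^a\le1+\frac1d .
\]
So Lemma~\ref{lem:tail} applies again, and $\Lambda_u\one_A\le4q^\alpha\xi$ gives \eqref{thin}.

Given $\F_{s-u}$, the operator $\Lambda_{s-u}$ is a non-decreasing convex function of independent weights, and it fixes $W$. Hence
\begin{equation}\label{cond}
\E[\Lambda_s\one_A\mid\F_v]\le K\psi(q)\,\E[W\mid\F_v]\qquad(0\le v\le s-u).
\end{equation}
If $s<u$, summing over all leaves gives $d\,\E\Lambda_s\one_A\le e^{(1-\alpha)s}q\le q^\alpha$. Thus $d\,\E\Lambda_s\one_A\le K\psi(q)$ for all $s$. Part (a) now follows from
\begin{equation}\label{layer}
\Lambda_sf\le\int_0^\infty\Lambda_s\one_{\{f>x\}}\dd x .
\end{equation}

For (b), the Efron--Stein inequality gives, for any square-integrable functional $F$,
\[
\E\Var(\Lambda_vF\mid\F_v)\le e^{(1-2\alpha)v}\,\E F^2 .
\]
Taking $F=W$ shows that the martingale $\E[W\mid\F_v]$ converges to $W$. Now take $v=9s/10$ and $F=\Lambda_{s/10}f$. Bounding the maximum by the sum over all leaves, we have $\E F^2=O(e^{2(1-\alpha)s/10})$, with a constant depending on $d$ and $f$. As $\alpha>3/5$, we obtain $\E\Var(\Lambda_sf\mid\F_v)=O(e^{-s/10})$. Therefore $\Lambda_sf-\E[\Lambda_sf\mid\F_v]\to0$ a.s.\ along $s=n\eps$.

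In \eqref{layer}, the bound \eqref{cond} applies to every $x$ with $d\,\PP(f>x)\ge e^{-s/10}$. So
\[
\E[\Lambda_sf\mid\F_v]\le KI(f)\,\E[W\mid\F_v]+D_s,
\]
where the contribution $D_s\ge0$ of the remaining $x$ satisfies
\[
\E D_s\le K\int_0^\infty\min\{e^{-s/10},\sigma^2/x^2\}^{3/5}\dd x=6K\sigma e^{-s/100}.
\]
Hence $D_{n\eps}\to0$ a.s., and (b) follows.
\end{proof}

\section{Largest $r$-ary subtrees for fixed $r$ and $d$}\label{sec:limit}

In this section $r$ and $d$ are fixed. We prove a continuous-time form of Theorem~\ref{thm:limit}.

\begin{theorem}\label{thm:cont}
There is a constant $\zeta\in(0,\infty)$ such that $e^{-\alpha s}L(s)\to\zeta W$ a.s.\ and in $L^1$.
\end{theorem}

This holds for every solution in Lemma~\ref{lem:fixed}, so $\alpha$ is unique. Let us first return to discrete time.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Put $Z=W/G^\alpha$. Since $N(s)\sim Ge^s$ and $N(\cdot)$ takes every non-negative integer value, Theorem~\ref{thm:cont} gives
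\[
S_t/t^\alpha\to\frac{r\zeta}{r-1}\,Z\in(0,\infty)\qquad\text{a.s.}
\]
Thus $Z$ is a function of $(\T_t)$, so it is independent of $G$ and $\E Z=\E W/\E G^\alpha<\infty$. Splitting at the root gives $Z=\Top(B_i^\alpha Z_i)$, where the $Z_i$ are copies of $Z$ independent of $(B_i)$. For later use, we note that Jensen's inequality now gives
\begin{equation}\label{heavy}
\E\Top(B_i^\alpha)\le1 .
\end{equation}
If $Z$ were constant, then by continuity $\Top(x_i^\alpha)=1$ on the whole simplex. The point $(1/2,1/2,0,\dots,0)$ would force $\alpha=1$, and the centre would then force $r=d$. So $Z$ is not constant. The inequality $\alpha<1$ is proved in Section~\ref{sec:exponent}.
\end{proof}

To prove Theorem~\ref{thm:cont} we linearize $\Lambda_s$ at $W$. Starting at the root of $\T(s)$, keep at each retained internal vertex $\nu$ the $r$ offspring with the largest $W_{\nu i}$; a.s.\ there are no ties. The resulting leaf set $C_s$ attains the maximum in $\Lambda_sW$. It is determined by $\T(s)$ and $(W^\nu)_{\nu\in\partial(s)}$. Define
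\[
P_sf=e^{-\alpha s}\sum_{\nu\in C_s}f^\nu .
\]
Then $P_sf\le\Lambda_sf$, $P_sW=W$ and $P_{s+u}=P_sP_u$.

Let $\mu$ be the law of $W$, let $\pi(\mathrm dw)=w\,\mu(\mathrm dw)$, and write $\|\cdot\|_\pi$ for the norm of $L^1(\pi)$. For $g\ge0$ set
\[
Q_sg(w)=e^{-\alpha s}\,\E\sum_{\nu\in\partial(s)}\E\big[g(W)\one_{\{\nu\in C_s\}}\bigm|\F_s,\ W^\nu=w\big].
\]
Given $\F_s$, the pair $(W,C_s)$ depends on the branch at $\nu$ only through $W^\nu$. Hence, for every functional $f\ge0$,
\begin{equation}\label{dual}
\E[g(W)P_sf]=\E[Q_sg(W)\,f].
\end{equation}
Taking $f=W$ shows that $Q_s$ preserves $\pi$-integrals. So the $Q_s$ extend to positive contractions of $L^1(\pi)$, and by \eqref{dual} they form a semigroup. The next lemma is a version of Doeblin's argument.

\begin{lemma}\label{lem:mix}
\begin{itemize}
\item[(a)] For each $M$, we have $\|Q_sg\|_\pi\to0$ as $s\to\infty$, uniformly over all $g$ with $\int g\dd\pi=0$ and $\sup_{s\ge0}\|Q_sg\|_{L^2(\mu)}\le M$.
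\item[(b)] The functions $h_s=Q_s1$ converge weakly in $L^2(\mu)$ to an a.e.\ positive function $h$, with $\int h\dd\pi=\E W$ and $Q_sh=h$ for all $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s>0$, and let $J,J'\subset(0,\infty)$ be compact intervals with $r\max J'<e^{\alpha s}\min J$. We claim that there is $\eta>0$ such that, for all $g\ge0$,
\begin{equation}\label{minor}
Q_sg\ge\eta\,\one_{J'}\int_Jg\dd\pi .
\end{equation}
Consider only the event $N(s)=1$, with leaf weights $w_1=w\in J'$ and $w_2,\dots,w_d$. Let $\Delta=(e^{\alpha s}\min J-r\max J')/r$. Require $w_j<\min J'$ for $j>r$, and $w<w_j<w+\Delta$ for $1<j<r$. By Lemma~\ref{lem:tail}, the probability of this is bounded below uniformly in $w$. For each $y\in J$, the value $w_r=e^{\alpha s}y-w_1-\dots-w_{r-1}$ lies in $(w,e^{\alpha s}\max J]$. It makes $W=y$ and puts the first leaf in $C_s$. Integrating over $w_r$ and using the density bounds of Lemma~\ref{lem:tail} proves \eqref{minor}.

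(a) Let $\eps>0$ and $g_n=Q_ng$. By Cauchy--Schwarz we can choose $J$, independently of $g$ and $n$, so that $\int_{J^c}|g_n|\dd\pi\le\eps$. The positive and negative parts of $g_n$ then both have integral at least $\|g_n\|_\pi/2-\eps$ over $J$. Applying \eqref{minor} to each, with $s=1$ and a suitable $J'$, gives
\[
\|g_{n+1}\|_\pi\le\|g_n\|_\pi-\eta\,\pi(J')\big(\|g_n\|_\pi-2\eps\big).
\]
The norms $\|Q_sg\|_\pi$ are non-increasing in $s$ and uniformly bounded. So they fall below $3\eps$ after a time independent of $g$.

(b) For square-integrable $f\ge0$, Lemma~\ref{lem:stable}(a) and \eqref{Ibound} give
\[
\E[h_s(W)f]=\E P_sf\le\E\Lambda_sf\le K(\E f^2)^{1/2}.
\]
Hence $(h_s)$ is bounded in $L^2(\mu)$. Applying (a) to the functions $h_u-1$ shows that $(h_s)$ is Cauchy in $L^1(\pi)$. Its limit $h$ is also its weak limit in $L^2(\mu)$, is invariant, and has integral $\E W$. Choose $J$ with $\int_Jh\dd\pi>0$. For any $J'$, \eqref{minor} with $s$ large shows that $h=Q_sh>0$ a.e.\ on $J'$.
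\end{proof}

Put $\ell(f)=\E[h(W)f]/\E W$. Then $\ell(W)=1$, and $\ell(P_sf)=\ell(f)$ by \eqref{dual}.

\begin{lemma}\label{lem:lln}
For every square-integrable functional $f$, we have $P_sf\to\ell(f)W$ in $L^1$.
\end{lemma}

\begin{proof}
Subtracting $\ell(f)W$, we may assume $\ell(f)=0$. Fix $u$, let $F=P_uf$, which is square-integrable, and write $\E[F\mid W]=k(W)$. Given $\F_s$ and $(W^\nu)_{\nu\in\partial(s)}$, the set $C_s$ is fixed and the variables $F^\nu-k(W^\nu)$ are independent and centred. Thus
\[
\E\big(P_s(F-k(W))\big)^2\le e^{(1-2\alpha)s}\,\E F^2\to0 .
\]
Also $\E|P_s(k(W))|\le\E[h_s(W)|k(W)|]$. With $g_u=h\,\mathrm{sign}(k)$, it follows that
\[
\limsup_{s\to\infty}\E|P_sf|\le\E[h(W)|k(W)|]=\E[g_u(W)P_uf]=\E[Q_ug_u(W)\,f].
\]
Choose $m_u\in[-1,1]$ so that $\tilde g_u=g_u-m_uh$ has $\pi$-integral zero. As $\ell(f)=0$, the right-hand side equals $\E[Q_u\tilde g_u(W)f]$. We have $|Q_s\tilde g_u|\le2h$ for all $s$ and $u$. So Lemma~\ref{lem:mix}(a) shows that $Q_u\tilde g_u(W)\to0$ in probability as $u\to\infty$. Dominated convergence completes the proof.
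\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $X_s=\Lambda_s1=e^{-\alpha s}L(s)$. Jensen's inequality gives $X_s\le\E[W\mid\F_s]/\E W$, so $(X_s)$ is bounded in $L^2$. Since
\[
X_{s+u}=\Lambda_sX_u\ge P_sX_u ,
\]
the numbers $\ell(X_u)$ are non-decreasing. They have a finite limit $\zeta\ge\ell(1)>0$, and $\ell(|X_{s+u}-P_sX_u|)\le\zeta-\ell(X_u)$. By Lemma~\ref{lem:lln},
\[
\limsup_{s\to\infty}\ell\big(\min\{1,|X_s-\zeta W|\}\big)\le2\big(\zeta-\ell(X_u)\big)
\]
for every $u$. As $h>0$, we conclude that $X_s\to\zeta W$ in probability, and hence in $L^1$.

By \eqref{Ibound}, $I(X_u-\zeta W)\to0$. Moreover $|X_{s+u}-\zeta W|\le\Lambda_s|X_u-\zeta W|$. Taking for $u$ larger and larger multiples of $\eps$, Lemma~\ref{lem:stable}(b) shows that $X_{n\eps}\to\zeta W$ a.s. Since $L$ is non-decreasing, for $n\eps\le s\le(n+1)\eps$ we have $e^{-\eps}X_{n\eps}\le X_s\le e^{\eps}X_{(n+1)\eps}$. Letting $\eps\to0$ along a sequence gives the theorem.
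\end{proof}

\section{Sharp bounds for the exponent}\label{sec:exponent}

The variable $\Upsilon=\Bot(B_i)$ was introduced in~\cite{CMW}, where the bound \eqref{old} is obtained from its lower tail. We show that the exponent is governed by its mean. Put
\[
\theta=\E\Bot(G_i)=\frac d{d-1}\,\E\Upsilon .
\]

\begin{theorem}\label{thm:theta}
We have $\theta\le1-\alpha\le\theta\,(3/\theta)^{2(1-\alpha)}$, and also $1-\alpha\le5\varphi$.
\end{theorem}

\begin{lemma}\label{lem:theta}
We have $\kappa_d\varphi\le\theta\le\min\{1+a,\ \kappa_d+4(2/3)^r\}\,\varphi$.
\end{lemma}

Together these statements give the bounds announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Since $\theta\ge\varphi/2$ and $\varphi\le2^{-r}$,
\[
(3/\theta)^{2(1-\alpha)}\le\exp\big(10\varphi\log(6/\varphi)\big)\le1+Kr2^{-r}.
\]
Now combine Theorem~\ref{thm:theta} with Lemma~\ref{lem:theta}, using $r2^{-r}\le K(2/3)^r$.
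\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
Remove $r$ coordinates of $(B_i)$ in size-biased order. By the stick-breaking description of the symmetric Dirichlet distribution~\cite[Section~3.2]{Pit}, the remaining mass is a product $V_1\cdots V_r$ of independent variables, with $V_j$ distributed as Beta$((d-j)a,1+a)$. This mass is at least $\Upsilon$, and
\[
\E V_j=\frac{d-j}{2d-j},\qquad
\frac{\E V_j^2}{\E V_j}=\frac{(d-j)a+1}{(d-j)a+2+a}\le\frac23 .
\]
So $\E\Upsilon\le\varphi$ and $\E\Upsilon^2\le(2/3)^r\varphi$. In particular $\theta\le(1+a)\varphi$.

The distribution function of $G$ is
\[
H(x)=\frac{x^a}{\Gamma(1+a)}\int_0^1e^{-xy}\,ay^{a-1}\dd y ,
\]
and by Jensen's inequality the integral lies in $[e^{-ax},1]$. The variables $U_i=H(G_i)$ are independent and uniform, are ordered as the $G_i$ are, and satisfy
\begin{equation}\label{quantile}
G_i-G_i^2\le G_ie^{-G_i}\le\kappa_dU_i^{d-1}\le G_i .
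\end{equation}
The $k$th largest $U_i$ is Beta$(d-k+1,k)$, so
\[
\E\Bot(U_i^{d-1})=\sum_{k=r+1}^d\frac{\binom{2d-k-1}{d-1}}{\binom{2d-1}d}=\frac{\binom{2d-r-1}d}{\binom{2d-1}d}=\varphi .
\]
Summing \eqref{quantile} over the $d-r$ smallest coordinates gives
\[
0\le\theta-\kappa_d\varphi\le\E\Bot(G_i^2)\le\E\widehat G^2\,\E\Upsilon^2\le4(2/3)^r\varphi .\qedhere
\]
\end{proof}

The upper bound on $\alpha$ comes from the fact that the Gamma distribution is a supersolution of \eqref{rde} with exponent $1-\theta$.

\begin{lemma}\label{lem:super}
Let $\beta=1-\theta$. Then $e^{-\beta\tau}\Top(G_i)$ has mean $a$, and $e^{-\beta\tau}\Top(G_i)\preceq G$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:theta} gives $\theta\le3/8$. So $\beta\ge1/r$, and $b=a/\beta$ satisfies $b\le ra$. Let $V=\Top(B_i)$. Then $\E V=(a+\beta)/(1+a)$, so $e^{-\beta\tau}V$ and $e^{-\tau}$ have the same mean. It is enough to show that $e^{-\beta\tau}V\preceq e^{-\tau}$, since we can then multiply both sides by the independent variable $\widehat G$.

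The sum $B_1+\dots+B_r$ is Beta$(ra,(d-r)a)$. It is independent of the pair of vectors $B',B''$ obtained by scaling the first $r$ and the last $d-r$ coordinates to have sum $1$. By symmetry, the density of $V$ on $(0,1)$ is therefore proportional to
\[
v^{ra-1}\,(1-v)^{(d-r)a-1}\;\PP\big(v\min B'\ge(1-v)\max B''\big).
\]
The last two factors are non-decreasing in $v$, because $(d-r)a\le1$. It follows that $v^{-ra}\PP(V\le v)$ is non-decreasing on $(0,1]$. As $b\le ra$, so is $k(v)=v^{-b}\PP(V\le v)$.

The variable $e^{-\beta\tau}$ has density $by^{b-1}$ on $(0,1)$. Hence, for $0<x\le1$,
\[
F(x):=\PP(e^{-\beta\tau}V\le x)=bx^b\int_x^\infty\frac{k(v)}v\dd v,
\qquad
\frac{xF'(x)}{F(x)}=b-\frac{k(x)}{\int_x^\infty k(v)v^{-1}\dd v}.
\]
The last expression is non-increasing. So $\log(F(x)/x^a)$ is a concave function of $\log x$, and it vanishes at $x=1$. Thus there is $x_0\in[0,1]$ with $F(x)\le x^a$ on $(0,x_0)$ and $F(x)\ge x^a$ on $(x_0,1)$.

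We finish with the classical single-crossing argument. We have $\PP(e^{-\tau}\le x)=x^a$, and the means agree. So for $0\le z\le1$,
\[
\E(e^{-\beta\tau}V-z)_+-\E(e^{-\tau}-z)_+=\int_z^1(x^a-F(x))\dd x=\int_0^z(F(x)-x^a)\dd x .
\]
The first integral is non-positive if $z\ge x_0$, and the second if $z\le x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Let $L_n(s)$ be the largest number of leaves of $\T(s)$ of depth less than $n$ that lie in one $r$-ary subtree. We show by induction on $n$ that $ae^{-\beta s}L_n(s)\preceq G$ for all $s\ge0$. This is clear for $n=0$.

Given $\tau=u\le s$, the variable $L_{n+1}(s)$ is the sum of the $r$ largest of $d$ independent copies of $L_n(s-u)$. So, conditionally, $ae^{-\beta s}L_{n+1}(s)\preceq e^{-\beta u}\Top(G_i)$. On the event $\tau>s$, lack of memory and Lemma~\ref{lem:super} give
\[
ae^{-\beta s}L_{n+1}(s)=ae^{-\beta s}=\E\big[e^{-\beta\tau}\Top(G_i)\bigm|\tau>s\big].
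\]
Using Jensen's inequality on this event and averaging, we obtain
\[
ae^{-\beta s}L_{n+1}(s)\preceq e^{-\beta\tau}\Top(G_i)\preceq G .
\]
Letting $n\to\infty$ gives $\E L(s)\le e^{\beta s}$. By Theorem~\ref{thm:cont}, $\alpha\le\beta=1-\theta$.

Next put $\eta=1-\alpha$ and $m(p)=\E\Bot(B_i^p)$. Since $\sum_i\E B_i^p=(1+a)/(a+p)$, we have $m(1/2)\le2$, and \eqref{heavy} says that $\eta/(a+\alpha)\le m(\alpha)$. By H\"older's inequality,
\[
\eta\le(1+a)\,m(1)^{1-2\eta}\,m(1/2)^{2\eta}\le\theta^{1-2\eta}\,3^{2\eta}.
\]

For the last assertion we return to \eqref{first}. Let $\lambda=\alpha(d-1)$. We have $\sum_{j\le d}p_j=d/(1+\lambda)$ and, by lack of memory, $\sum_{j>r}p_j=(d-r)p_r/(1+\lambda)$. So \eqref{first} is equivalent to
\begin{equation}\label{etaprod}
\eta\le\frac{d-r}{d-1}\prod_{i=0}^{r-1}\frac{d-i}{d-i+\lambda}.
\end{equation}
Each factor with $i\ge1$ is at most $1/(1+\alpha)$. So is the product of the prefactor and the factor with $i=0$, because $d(d-r)\le(d-1)^2$. Hence $\eta\le1.6^{-r}$, and $\alpha^{-r}\le(1-1.6^{-r})^{-r}\le3$. (For $r=2$ this is checked directly, and for $r\ge3$ it follows from $1.6^r\ge r+1$.) Inserting $d-i+\lambda\ge\alpha(2d-1-i)$ in \eqref{etaprod} now gives $\eta\le(1+a)\alpha^{-r}\varphi\le5\varphi$.
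\end{proof}

\section{Largest $r$-ary subtrees for varying $r$ and $d$}\label{sec:uniform}

In this section we write $\|f\|=d\,\E|f|$. All limits are uniform in $d>r$. Theorem~\ref{thm:uniform} will be deduced from the following estimates.

\begin{lemma}\label{lem:uniform}
\begin{itemize}
\item[(a)] $(1-1/r)\,\E R(s)\le e^{\alpha s}\,\E W$ for all $s\ge0$.
\item[(b)] $\E R(\tau+s)\ge c\,e^{\alpha s}/r$ for all $s\ge0$.
\item[(c)] $\|e^{-\alpha s}R(s)-e^{-s}N(s)\|\to0$ as $\min\{r,s\}\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Recall that $S_t=rR_t+1$, that $R_t$ is non-decreasing, and that $(R_t)$ is independent of $N(\cdot)$. Let $t\ge2$ and $s=\log t$. Log-convexity of $\Gamma$ gives $\Gamma(n+a)/n!\ge(n+a)^{a-1}$. So by \eqref{negbin},
\begin{equation}\label{local}
d\,\PP(N(s)=n)\ge c/t\qquad(0\le n\le2t).
\end{equation}
Summing over $t\le n\le2t$ and using Lemma~\ref{lem:uniform}(a), we get $c\,\E R_t\le d\,\E R(s)\le4t^\alpha$. This proves the upper bound.

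By \eqref{local} and Lemma~\ref{lem:uniform}(c),
\[
\frac1t\sum_{n\le2t}\E\Big|\frac{R_n}{t^\alpha}-\frac nt\Big|\to0\qquad\text{as }\min\{r,t\}\to\infty .
\]
For fixed $\eps\in(0,1)$, we can therefore choose one index in $[(1-\eps)t,t]$ and one in $[t,(1+\eps)t]$ whose summands tend to $0$. Monotonicity then gives $\E|R_t/t^\alpha-1|\to0$. The same holds if $r\to\infty$ with $t$ bounded, because $R_t=t$ for $t\le r$ and $\alpha\to1$. This proves the uniform limit, and with it the lower bound for all $r$ above some absolute constant $r_0$.

Now let $r\le r_0$ and $s\ge0$, and put $\widehat N=N(\tau+s)$. Applying \eqref{yule} to the $d$ branches shows that $e^{-s}(\widehat N+a)$ is a conditional expectation of $\widehat G$. So $\E\widehat N^2\le4e^{2s}$. Lemma~\ref{lem:uniform}(b) and the upper bound give
\[
c\,e^{\alpha s}/r_0\le\E R_t+K\,\E[\widehat N^\alpha;\widehat N>t]\le\E R_t+4Kt^{\alpha-2}e^{2s}.
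\]
Take $e^s=\eps t$, with $\eps$ a small enough absolute constant. This bounds $\E R_t/t^\alpha$ below by a positive absolute constant for $t\ge1/\eps$. For smaller $t$ use $R_t\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
(a) Condition on $\F_s$, and let $A$ be the set of internal vertices of an optimal full subtree, so that $|A|=R(s)$. Suppose $\nu\in A$ has $j<r$ offspring in $A$. By optimality its other $d-j$ offspring are leaves of $\T(s)$. Select the $r-j$ of these with the largest weights.

Their expected total weight is at least $(1-j/r)\E Y=1-j/r$. Indeed, at least $r-j$ of the $r$ largest among $W_1,\dots,W_d$ have index at most $d-j$. Choose $r-j$ of those uniformly. By symmetry, given the ordered values, each of the ranks $1,\dots,r$ is chosen with probability $1-j/r$.

The set $A$ and the selected leaves form a full subtree, and the numbers $j$ sum to at most $|A|$. Since $W=\Lambda_sW$, we get $e^{\alpha s}\E[W\mid\F_s]\ge(1-1/r)|A|$.

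(b) Apply $W=\Lambda_sW$ in each branch at the root, and bound each leaf weight $w$ by $M+(w-M)_+$. This gives
\[
1=\E Y\le Me^{-\alpha s}\,\E L(\tau+s)+d\,\E\Lambda_s(W-M)_+ .
\]
By Lemma~\ref{lem:stable}(a), the last term is at most $K\int_M^\infty\psi(9/x^2)\dd x$. This is below $1/2$ for a large absolute constant $M$. Now use $L(\tau+s)\le rR(\tau+s)$.

(c) Let $(F,p)$ be $(W,\alpha)$ or $(G,1)$, and put $F^{[u]}=e^{-pu}\sum_{\nu\in\partial(u)}F^\nu$. We estimate $\|F^{[u]}-e^{-pu}|\partial(u)|\,\E F\|$. The event $N(u)=0$ contributes at most $4e^{-pu}$. Its complement has probability at most $au$, so by Cauchy--Schwarz it contributes at most $(dau)^{1/2}(9e^{(1-2p)u})^{1/2}$. Since $|\partial(u)|=N(u)/a+1$, we obtain
\begin{equation}\label{approx}
\big\|F^{[u]}-e^{-pu}N(u)\,\E F/a\big\|\le\eps(u):=K(1+\sqrt u)\,e^{-u/10}.
\end{equation}
We have $G^{[u]}=G$, so $\|G-e^{-u}N(u)\|\le\eps(u)$. We also have $W^{[u]}\ge W$, so $\|W^{[u]}-W\|\le2(e^{(1-\alpha)u}-1)$.

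Fix $u$ and let $r\to\infty$. Then $a\to0$, and $\alpha\to1$ by Theorem~\ref{thm:theta}, so $\E W/a\to1$. By \eqref{yule}, $d\,\E N(u)^2\le3e^{2u}$. As $R(u)=N(u)$ whenever $N(u)\le r$, this gives $\|N(u)-R(u)\|\le3e^{2u}/r$. Write $\widetilde R_u=e^{-\alpha u}R(u)$. From \eqref{approx} we deduce that
\[
\|W-\widetilde R_u\|\le\eps(u)+o(1),\qquad\|W-G\|\le2\eps(u)+o(1),
\]
while $d\,\E(W-\widetilde R_u)^2\le12+o(1)$. Since $u$ is arbitrary, $\|W-G\|\to0$.

For $s\ge u$ we have $\widetilde R_s\ge\Lambda_{s-u}\widetilde R_u$. So Lemma~\ref{lem:stable}(a) gives
\[
\|(W-\widetilde R_s)_+\|\le d\,\E\Lambda_{s-u}|W-\widetilde R_u|\le KI(W-\widetilde R_u).
\]
Let $\min\{r,s\}\to\infty$ and then $u\to\infty$. By \eqref{Ibound}, the left-hand side tends to $0$. Part (a) gives $d\,\E(\widetilde R_s-W)\le2/(r-1)$, and hence $\|W-\widetilde R_s\|\to0$. Together with $\|W-G\|\to0$ and $\|G-e^{-s}N(s)\|\le\eps(s)$, this proves (c).
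\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rrt}]
The internal vertices of $\T_t$ form a tree on $t$ vertices, whose largest $r$-ary subtree has size $R_t$. A vertex with $k$ offspring in this tree receives the next vertex with probability $(d-k)/((d-1)t+1)$, which tends to $1/t$ as $d\to\infty$. So $R_t\to R_t^\infty$ in law for fixed $r$ and $t$.

By Theorem~\ref{thm:uniform}, every subsequential limit $\alpha'$ of $\alpha(d,r)$ satisfies $ct^{\alpha'}\le\E R_t^\infty\le Kt^{\alpha'}$ for all $t$. Hence the limit is unique. Theorem~\ref{thm:exponent} gives the stated estimate for it. The uniform limit in Theorem~\ref{thm:uniform} gives $\sup_t\E|R_t^\infty/t^{\alpha(\infty,r)}-1|\to0$ as $r\to\infty$. The last assertion follows, because there $(1-\alpha(\infty,r))\log t\to e^{-\gamma}2^{-x}$.
\end{proof}

\section{Appendix: Binary subtrees of ternary trees}\label{sec:app}

Let $d=3$ and $r=2$. We may take $G_i=\xi_i^2/2$, where $\xi=(\xi_1,\xi_2,\xi_3)$ is a standard Gaussian vector. Put $f(x)=\sqrt{2/\pi}\,e^{-x^2/2}$ and $H(x)=\int_x^\infty f$. Then $\min_i|\xi_i|$ has density $3fH^2$, and integration by parts gives
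\begin{align*}
\E\min_i\xi_i^2&=1-6\int_0^\infty xf^2H\dd x=1-\frac{6-2\sqrt3}\pi,\\
\E\min_i|\xi_i|&=3f(0)-6\int_0^\infty f^2H\dd x=3\sqrt{2/\pi}-\frac{12\arctan\sqrt2}{\pi^{3/2}} .
\end{align*}
The first quantity equals $2\theta$, so Theorem~\ref{thm:theta} yields
\[
\alpha(3,2)\le\frac12+\frac{3-\sqrt3}\pi<0.904 .
\]

For the lower bound, recall that $m(p)=\E\min_iB_i^p$. The length of $\xi$ is independent of its direction and has mean $2\sqrt{2/\pi}$. Hence
\[
m(1)=\frac{2\theta}3<0.0643,\qquad m(1/2)=\frac32-\frac{3\sqrt2}\pi\arctan\sqrt2<0.21 .
\]
H\"older's inequality gives $m(0.88)\le m(1)^{0.76}m(1/2)^{0.24}<0.086$. Therefore
\[
\E\Top(B_i^{0.88})=\frac{1.5}{1.38}-m(0.88)>1 .
\]
Since $\E\Top(B_i^p)$ decreases in $p$, inequality \eqref{heavy} implies $\alpha(3,2)>0.88$.

\end{document}
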